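\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{subsection}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\0}{{\bar 0}}
\newcommand{\1}{{\bar 1}}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\sP}{\mathsf P}
\newcommand{\sK}{\mathsf K}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ch}{\operatorname{ch}}
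\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\atyp}{\operatorname{atyp}}
\newcommand{\xo}{{\times}{\circ}}
\newcommand{\ox}{{\circ}{\times}}
\newcommand{\co}{{<}{>}}

\begin{document}
\title[Support varieties for $\fq(n)$]{The Euclidean algorithm and support varieties for the Lie superalgebra $\fq(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\mathfrak{gl}(m|n)$ and $\mathfrak{osp}(m|2n)$ the support variety of a simple supermodule depends only on its atypicality. We compute the support variety of every finite dimensional simple supermodule in type Q. It is the closure of a set of polynomials on which the Euclidean algorithm has quotients of prescribed degrees, and it is not determined by atypicality. As a consequence we decide exactly which Duflo--Serganova functors, of any rank, vanish on a given integrable simple $\fq(n)$-supermodule.
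\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $\fg$ be a classical complex Lie superalgebra. Boe, Kujawa, and Nakano \cite{BKN1} used relative cohomology to attach a support variety $\V(M)=\V_{(\fg,\fg_\0)}(M)$ to a finite dimensional supermodule $M$. For basic $\fg$, their atypicality conjecture predicts that $\dim\V(L)=\atyp(L)$ when $L$ is simple. They proved this for $\mathfrak{gl}(m|n)$ \cite{BKN2}, and Kujawa proved it for $\mathfrak{osp}(m|2n)$ \cite{Ku}. His proof goes through the generalized Kac--Wakimoto conjecture \cite{GKP,Se,Ku}. By that result, simple supermodules of equal atypicality generate the same tensor ideal, so one computation suffices for each atypicality.

Type Q was singled out in \cite{Ku} as a case left open. Drupieski and Kujawa later asked the following, for types P and Q \cite[Section 3.2]{DK}.

\begin{question}\label{Q:DK}
Is there a combinatorial rule for the dimension of the support variety of a simple supermodule?
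\end{question}

The closest work we know is that of Gorelik and Sherman \cite{GS} on the Duflo--Serganova functors $M\mapsto M_x$ for $\fq(n)$, where $x$ is odd and $x^2$ is semisimple. For simple $L$ they restrict the possible composition factors of $L_x$ and find those of multiplicity one. They compute $L_x$ completely when $x$ has rank at most one, when $x$ is a projection matrix, and when $L=\mathfrak{psq}(n)$. They leave general elements of higher rank open, and ask whether the following form of the Kac--Wakimoto conjecture holds.

\begin{question}\label{Q:GS}
If $L$ is a simple $\fq(n)$-supermodule, is there an $x$ of rank $\atyp(L)$ with $L_x\neq0$?
\end{question}

\subsection{}\label{SS:statement}
We answer Question~\ref{Q:DK} for $\fq(n)$ by computing the varieties themselves. For $\fq(n)$ the spectrum of the cohomology ring is the space $\A_n$ of polynomials $f(w)$ with $f(0)=1$ and $\deg f\le n$. An odd matrix $x$ gives the point $f_x=\det(1+wx)$.

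Let $\lambda$ be a dominant integral weight with $z=z(\lambda)$ zero entries. For $a=1,2,\dots$ write $\times$ if both $a$ and $-a$ are entries of $\lambda$, write $\circ$ if neither is, and write nothing otherwise. This gives the \emph{word} of $\lambda$. Match its letters as brackets, with $\times$ opening and $\circ$ closing. We call the first $z$ unmatched letters \emph{walls}. They cut the word into $z+1$ \emph{segments}, the last one infinite. If the $j$th segment contains $k_j$ crosses, the \emph{type} of $\lambda$ is
\[
\kappa=(k_1,\dots,k_z;k_{z+1}).
\]
We put $k=\sum_j k_j$ and $|\kappa|=2k+z$. In the normalization of \cite{GS}, $\atyp(\lambda)=|\kappa|/2$.

Choose odd polynomials $q_1,\dots,q_z$ with $\deg q_j=2k_j+1$, and an even polynomial $r_z$ of degree $2k_{z+1}$ with $r_z(0)=1$. Set
\begin{equation}\label{E:euclid}
r_{z+1}=0,\qquad r_{j-1}=q_jr_j+r_{j+1}\quad(j=z,\dots,1),\qquad f=r_0+r_1 .
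\end{equation}
Let $\Sigma_\kappa$ be the set of polynomials $f$ obtained in this way. They have degree $|\kappa|$, and \eqref{E:euclid} is the Euclidean algorithm for their even and odd parts. Our main result, Theorem~\ref{T:main}, says that
\[
\V(L(\lambda))=\overline{\Sigma_\kappa},\qquad\text{an irreducible variety of dimension }k+z .
\]
For a nonintegral highest weight the support variety is a point.

For example, write $f=1+\sum e_iw^i$. The weight $(1,0,\dots,0,-1)$ gives the hyperplane $e_{n-1}=0$, in agreement with the calculation for $\mathfrak{psq}(n)$ in \cite{GS}. For $n\ge4$ the weight $(2,0,\dots,0,-2)$ gives the singular quadric $e_{n-1}e_{n-2}=e_ne_{n-3}$. Both weights have the central character of the trivial supermodule, so the reduction used in \cite{Ku} fails in type Q.

In the principal block the type takes over the role of atypicality: it classifies the thick tensor ideals generated by simple supermodules (Corollary~\ref{C:ideals}). We also decide whether $L(\lambda)_x=0$ for every integral $\lambda$ and every $x$ with semisimple square (Corollary~\ref{C:DS}). This answers Question~\ref{Q:GS} affirmatively for integral weights. We do not compute the multiplicities in $L(\lambda)_x$, and we do not treat modified traces or type P.

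In Section~\ref{S:type} we show that the support variety depends only on the type. In Section~\ref{S:support} we compute it. The key step, Proposition~\ref{P:jets}, compares supermodules for different $n$.

\subsection{Attributions}
Our two main inputs are Brundan's character formula \cite{Br1} and the low rank results of \cite{GS}. Both are stated in Section~\ref{S:prelim}. Our walls are the ends of the half-arcs of \cite{GS}. The way we use translation functors follows \cite{Se,HW}, and the move in Proposition~\ref{P:slide} is modelled on the star operations of Kazhdan and Lusztig. Inducing from a parabolic at generic weights goes back to Penkov \cite{Pe}. The continued fractions of Section~\ref{SS:euclid} belong to classical Routh--Hurwitz theory \cite[Chapter XV]{Ga}.

\section{Preliminaries}\label{S:prelim}

\subsection{}
From now on $\fg=\fq(n)$, $G=Q(n)$, and $G_\0=GL_n$. Each of $\fg_\0$ and $\fg_\1$ is a copy of the $n\times n$ matrices, with matrix units $e_{ij}$ and $\bar e_{ij}$. The bracket of two odd matrices is their anticommutator. Put $h_i=e_{ii}$ and $\xi_i=\bar e_{ii}$, so that $[\xi_i,\xi_j]=2\delta_{ij}h_i$.

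Let $\F$ be the category of finite dimensional $G$-supermodules. We allow odd homomorphisms, so a supermodule is identified with its parity shift. The simple objects $L(\lambda)$ are indexed by the weakly decreasing $\lambda\in\mathbb Z^n$ with no repeated nonzero entry. If $\lambda$ has $h$ nonzero entries, the highest weight space $L(\lambda)_\lambda$ has dimension $2^{\lceil h/2\rceil}$. The superalgebra $\End_G L(\lambda)$ is $\C$ for even $h$, and is the Clifford superalgebra on one generator for odd $h$. In particular the natural supermodule $V$ and its dual have an odd automorphism $J$ with scalar square. See \cite{Br1} for these facts. We write $M^0$ for the zero weight space of $M$.

A \emph{thick tensor ideal} is a full subcategory of $\F$ which is closed under direct summands and under tensoring with objects of $\F$, and which contains the third term of a short exact sequence whenever it contains the other two.

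\subsection{}
The \emph{diagram} of $\lambda$ has at each position $a\geq1$ the symbol $\times$, $>$, $<$, or $\circ$, according as both $\pm a$, only $a$, only $-a$, or neither are entries of $\lambda$. The symbols $>$ and $<$, with their positions, form the \emph{core}. Two weights have the same central character exactly when they have the same core (see \cite[Section 2]{GS}). So every object of $\F$ is the direct sum of its \emph{components}, one for each core. The component for the empty core is called \emph{principal}.

Deleting the core and renumbering the positions gives the word of $\lambda$. Matched pairs $(i,j)$ of positions in the word are \emph{arcs}, and unmatched positions are \emph{free}. Arcs do not cross, and no free position lies under an arc. The arc $(i,j)$ \emph{covers} $a$ if $i\le a<j$. Whether some arc covers $a$ depends only on the first $a$ letters.

Number the walls $1,\dots,z$ from the left, and call those numbered $z-1,z-3,\dots$ \emph{marked}. Define
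\[
p_\lambda=\prod_{\text{arcs }(i,j)}(y_i+y_j)\prod_{i\text{ marked}}(1+y_i),
\qquad y^\lambda=\prod_{i\text{ a cross}}y_i ,
\]
where the indices are positions in the word. Put $\ell_\lambda=\ch L(\lambda)/\dim L(\lambda)_\lambda$, and let
\[
P_\mu=\sum_{\pi\in S_n/S_\mu}\pi\Bigl(t^\mu\prod_{\mu_i>\mu_j}\frac{t_i+t_j}{t_i-t_j}\Bigr)
\]
be Schur's $P$-function, where $S_\mu$ is the stabilizer of $\mu$. The following is the Main Theorem of \cite{Br1}. The powers of two which appear there are absorbed by our normalization.

\begin{theorem}[Brundan]\label{T:Brundan}
We have $P_\mu=\sum_\lambda d(\mu,\lambda)\ell_\lambda$, where $\lambda$ runs over the dominant weights with the same core as $\mu$, and $d(\mu,\lambda)$ is the coefficient of $y^\mu$ in $p_\lambda$.
\end{theorem}

For weights with the same core, write $\lambda\preceq\mu$ if, for every $i$, the word of $\lambda$ has at most as many crosses in positions $\geq i$ as the word of $\mu$. Only finitely many weights lie below a given one, and the matrix $d(\mu,\lambda)$ is unitriangular for this order.

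We have $\ch V=2P_{(1)}$, where $P_{(1)}=\sum t_i$. The Pieri rule for Hall--Littlewood polynomials \cite[III, (3.2)]{Mac}, with parameter $-1$, reads
\begin{equation}\label{E:pieri}
P_{(1)}P_\mu=\sum_\nu P_\nu .
\end{equation}
Here $\nu$ runs over the dominant weights obtained by raising one entry of $\mu$ by one, except that raising $-1$ to $0$ is omitted when $z(\mu)$ is odd. For $V^*$ one has the symmetric rule, with entries lowered.

\subsection{}
The cohomology $\HH^\bullet(G,M)=\HH^\bullet(\fg,\fg_\0;M)$ is computed by the complex $(\C[\fg_\1]\otimes M)^{G_\0}$ of equivariant polynomial maps, with differential $(d\phi)(x)=x\cdot\phi(x)$; see \cite{BKN1}. The same holds for products of supergroups $Q(d)$. Thus
\[
\cR=\HH^\bullet(G,\C)=\C[\fg_\1]^{G_\0}=\C[x_1,\dots,x_n]^{S_n}
\]
is the coordinate ring of $\A_n$. The variety $\V(M)$ is defined by the annihilator in $\cR$ of $\Id_M\in\HH^\bullet(G,\End_\C M)$. We write $\V(\lambda)=\V(L(\lambda))$. We compare varieties for different $n$ using the inclusions $\A_{n-1}\subset\A_n$.

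If $x\in\fg_\1$ and $x^2=\frac12[x,x]$ is semisimple, then $M_x$ denotes the homology of $x$ on the kernel of $x^2$ in $M$ \cite{DS,GHSS}. We have $(M\otimes N)_x\cong M_x\otimes N_x$, and short exact sequences give periodic long exact sequences. Hence the $M$ with $M_x=0$ form a thick tensor ideal.

Part (a) below is the rank variety description of \cite{BKN1,GGNW}. We include a direct proof.

\begin{lemma}\label{L:rank}
Let $M\in\F$ and let $x\in\fg_\1$ be a semisimple matrix.
\begin{enumerate}
\item[(a)] We have $f_x\in\V(M)$ if and only if $M_x\ne0$.
\item[(b)] If $x=\sum x_i\xi_i$, then $M_x$ is the homology of $x$ on the sum of the weight spaces whose weights $\mu$ satisfy $x_i\mu_i=0$ for all $i$.
\item[(c)] $\V(M\otimes V)=\V(M\otimes V^*)=\V(M)\cap\A_{n-1}$.
\item[(d)] The support of the $\cR$-module $\HH^\bullet(G,M)$ lies in $\V(M)$, and contains every $f\in\V(M)$ with $n$ distinct roots.
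\end{enumerate}
\end{lemma}

\begin{proof}
Note that $M_x=0$ if and only if $\Id_M=[x,C]$ for some odd linear map $C$. If $F\in\cR$, $F(x)\neq0$, and $F\cdot\Id_M$ is a coboundary, then evaluation at $x$ gives such a $C$.

Conversely, suppose $C$ exists. The stabilizer of $x$ in $G_\0$ is reductive, so we may assume that it fixes $C$. The orbit of $x$ is closed, so $C$ extends to an equivariant polynomial map $\phi$ on $\fg_\1$ with odd values. The cocycle $\psi=d\phi$ has $\psi(x)=\Id_M$, and each power $\psi^j=d(\phi\psi^{j-1})$ is a coboundary. The characteristic polynomial of $\psi$ has coefficients in $\cR$. By Cayley--Hamilton, $\det(\psi)\Id_M$ is a coboundary. This proves (a).

Part (b) follows from $[x,\xi_i]=2x_ih_i$. Part (c) follows from (a), since $V_x$ and $V^*_x$ vanish exactly when $x$ is invertible.

The first claim of (d) holds because $\cR$ acts through $\Ext^\bullet_G(M,M)$. For the second, let $Y$ be the variety of diagonal matrices with distinct nonzero entries. The base change of $\fg_\1\to\A_n$ along the \'etale map $Y\to\A_n$ is $(G_\0/(\C^\times)^n)\times Y$. So our complex becomes $\C[Y]\otimes M^0$, with differential $\sum x_i\xi_i$. If $x\in Y$ and $f_x$ is outside the support, this periodic complex of free modules is exact over the regular local ring at $x$. It is therefore split exact, and $M_x=0$ by (b).
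\end{proof}

The proofs of (a) and (b) also apply to a finite dimensional simple $\fg$-supermodule $L$ with nonintegral highest weight, since $\End_\C L\in\F$. No weight of such an $L$ has a zero entry, so $\V(L)=\{1\}$. From now on all weights are integral.

\subsection{}
The following are special cases of the main theorem of \cite{GS}, for ranks $\frac12$ and $1$.

\begin{theorem}[Gorelik--Sherman]\label{T:GS}
Let $\lambda$ be a dominant weight of $\fq(n)$.
\begin{enumerate}
\item[(a)] If $z(\lambda)\ge1$, then $L(\lambda)_{\xi_n}$ is the simple $\fq(n-1)$-supermodule whose highest weight is $\lambda$ with one zero deleted.
\item[(b)] The highest weight of a composition factor of the $\fq(n-2)$-supermodule $L(\lambda)_{\bar e_{n-1,n}}$ is obtained from $\lambda$ by deleting either two zeros, or a pair $\pm a$ whose arc lies in the last segment and under no other arc. If $z(\lambda)\geq2$, the former occurs with multiplicity one.
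\end{enumerate}
\end{theorem}

We use the homological perturbation lemma in the following form. Let $(W,d)$ be a differential space, with maps $\iota$ from and $\pi$ to its homology, and with a homotopy $K$ from a splitting of $W$, so that $1-\iota\pi=dK+Kd$. If $(d+\delta)^2=0$ and $1+K\delta$ is invertible, then the homology of $d+\delta$ is that of $\pi\delta(1+K\delta)^{-1}\iota$ acting on $\HH(W,d)$.

\begin{lemma}\label{L:perturb}
Let $M$ be a finite dimensional $Q(n+2)$-supermodule and let $x'\in\fq(n)_\1$ have semisimple square. Put $v^+=\bar e_{n+1,n+2}$, $v^-=\bar e_{n+2,n+1}$, and $x(t)=x'+v^++tv^-$, so that $f_{x(t)}=(1-tw^2)f_{x'}$.
\begin{enumerate}
\item[(a)] For all $t$ we have $\dim M_{x(t)}\le\dim(M_{v^+})_{x'}$, with equality if $M_{v^+}$ is simple.
\item[(b)] If $M_{x(t)}\neq0$ for all $t\ne0$, then $M_{x(0)}\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c=h_{n+1}+h_{n+2}$. Then $x(t)^2=x'^2+tc$ and $c=[x(t),v^-]$. So $M_{x(t)}$ is the homology of $x(t)$ on $W=\ker c\cap\ker x'^2$. Since $W$ is independent of $t$, semicontinuity of rank gives (b).

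Grade $W$ by the eigenvalues of $h_{n+1}$. The operators $v^+,x',v^-$ have degrees $1,0,-1$. Apply the perturbation lemma with $d=v^+$ and $K$ of degree $-1$. The new differential on $\HH(W,v^+)$ is $x'$ plus terms which lower degree, so its rank is at least that of $x'$. If $M_{v^+}$ is simple, then $h_{n+1}$ acts on it by a scalar and the extra terms vanish.
\end{proof}

\subsection{}\label{SS:ind}
Let $\sP\subseteq G$ be the block upper triangular subgroup with Levi factor $\sK=Q(d)\times Q(n-d)$, and let $\fp$ be its Lie superalgebra. Let $N$ be a finite dimensional $\sK$-supermodule, inflated to $\sP$. We use Frobenius reciprocity and the tensor identity for the derived functor $R\Ind_\sP^G$. We also use the $G_\0$-equivariant spectral sequence
\begin{equation}\label{E:ss}
R^\bullet\Ind_{\sP_\0}^{G_\0}\bigl(N\otimes\Lambda(\fg_\1/\fp_\1)^*\bigr)\Longrightarrow R^\bullet\Ind_\sP^GN ;
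\end{equation}
see \cite[Section 2]{Br2}. It gives
\begin{equation}\label{E:euler}
\sum_j(-1)^j\ch R^j\Ind_\sP^GN=\pm\sum_{\pi\in S_n/(S_d\times S_{n-d})}\pi\Bigl(\ch N\prod_{i\le d<j}\frac{t_i+t_j}{t_i-t_j}\Bigr),
\end{equation}
with a sign independent of $N$.

If $h_1+\dots+h_d$ acts by zero on $N$, then $\HH^\bullet(\sP,N)=\HH^\bullet(\sK,N)$. This follows from the Hochschild--Serre spectral sequence, because $h_1+\dots+h_d$ has only negative eigenvalues on the higher cohomology of the unipotent radical.

\section{Translation and Induction}\label{S:type}

\subsection{}
Let $\sigma$ be a core-free weight of $\fq(n-2)$ and let $b\geq1$. We write $\sigma_b^{\xo}$, $\sigma_b^{\ox}$, and $\sigma_b^{\co}$ for the weights of $\fq(n)$ obtained by inserting the two indicated symbols into the diagram of $\sigma$, so that they occupy positions $b$ and $b+1$.

\begin{lemma}\label{L:translate}
Let $\lambda$ be a dominant weight.
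\begin{enumerate}
\item[(a)] If $\lambda'$ is obtained by interchanging a core symbol of $\lambda$ with an adjacent $\times$ or $\circ$, then $\V(\lambda')=\V(\lambda)$.
\item[(b)] Suppose $\lambda$ is core-free. The component of $L(\lambda)\otimes V$ with core $\co$ at $b,b+1$ is $L(\sigma_b^{\co})^{\oplus2}$ if $\lambda=\sigma_b^{\xo}$, and is zero if $(b,b+1)$ is not an arc of $\lambda$. Any other composition factor of $L(\lambda)\otimes V$ is obtained by changing a zero of $\lambda$ to $1$, and occurs only if position $1$ is a wall.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an observation. Suppose a component $X$ of $L(\lambda)\otimes V$ has character $2\ch L(\lambda')$, where $\lambda$ and $\lambda'$ have equally many nonzero entries. The simple superalgebra $\End_GL(\lambda)\otimes\End_GV$ embeds in $\End_G(\soc X)$, and it has twice the dimension of $\End_GL(\lambda')$. So $\soc X$ is not simple, and $X\cong L(\lambda')^{\oplus2}$. The same holds for $V^*$.

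To prove (a), tensor with $V$ or $V^*$, as appropriate, and project to the core of $\lambda'$. By \eqref{E:pieri} this sends each $P_\mu$ with the core of $\lambda$ to $2P_{\mu'}$, where $\mu'$ has the same word as $\mu$. By Theorem~\ref{T:Brundan} it sends $\ell_\lambda$ to $2\ell_{\lambda'}$. The observation gives $\V(\lambda')\subseteq\V(\lambda)$, and the situation is symmetric.

For (b), let $\mu$ be core-free. The cores occurring in $P_{(1)}P_\mu$ are $\co$ at some $b,b+1$, and $>$ at $1$. The term $P_{\tau_b^{\co}}$ occurs exactly when $\mu$ is $\tau_b^{\xo}$ or $\tau_b^{\ox}$. Now $p_{\sigma_b^{\xo}}$ is $y_b+y_{b+1}$ times $p_\sigma$, suitably renumbered. Hence the coefficient of $\ell_{\sigma_b^{\co}}$ in $P_{(1)}P_\mu$ equals that of $\ell_{\sigma_b^{\xo}}$ in $P_\mu$. By linearity we may replace $P_\mu$ by $\ell_\lambda$. The observation then gives the first claim.

Finally let $\nu$ have core $>$ at $1$, and let $\nu^\circ$ be obtained by changing its entry $1$ to $0$. Since $z(\mu)\equiv n\pmod 2$, the coefficient of $\ell_\nu$ in $P_{(1)}P_\mu$ is the coefficient of $y^\mu$ in $(1+y_1)p_\nu(y_2,y_3,\dots)$ for even $n$, and in $p_\nu(y_2,y_3,\dots)$ for odd $n$. In both cases this polynomial is $p_{\nu^\circ}$. So $L(\nu)$ occurs in $L(\lambda)\otimes V$ only if $\lambda=\nu^\circ$.
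\end{proof}

Let $\rho$ be a core-free weight of $\fq(n)$. Its \emph{contraction at $b$} is the core-free weight of $\fq(n-2)$ obtained by deleting positions $b$ and $b+1$, with the following adjustments.
\begin{enumerate}
\item[(i)] If $(b,b+1)$ is an arc, nothing else changes.
\item[(ii)] If $b$ and $b+1$ are joined to other positions $p$ and $q$, then $p$ and $q$ become the ends of an arc.
\item[(iii)] If one of them is joined to $p$ and the other is free, then $p$ becomes free.
\item[(iv)] If both are free, the contraction is defined only when both are walls. In this case the number of zeros drops by two.
\end{enumerate}
Let $T_b(\sigma)$ be the principal component of $L(\sigma_b^{\co})\otimes V^*$.

\begin{lemma}\label{L:T}
The composition factors of $T_b(\sigma)$ are the $L(\rho)$ for which the contraction of $\rho$ at $b$ is $\sigma$. All of them satisfy $\rho\preceq\sigma_b^{\ox}$. The multiplicity is $4$ for $\rho=\sigma_b^{\xo}$, and is $2$ for every other such $\rho$ with $z(\rho)=z(\sigma)$. The socle and cosocle of $T_b(\sigma)$ are both $L(\sigma_b^{\xo})^{\oplus2}$.
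\end{lemma}

\begin{proof}
Let $c_b$ be the linear map which sends $y^{\tau_b^{\xo}}$ and $y^{\tau_b^{\ox}}$ to $y^\tau$ for all $\tau$, and which kills the other squarefree monomials. Up to renumbering, it sends $(y_b+y_p)(y_{b+1}+y_q)$ to $y_p+y_q$, and it sends $(y_b+y_p)(1+\epsilon y_{b+1})$ to $1+\epsilon y_p$. Of two consecutive free positions, exactly one is marked if both are walls, and neither is marked otherwise. So if $\rho'$ is the contraction of $\rho$, then $c_b(p_\rho)=2p_{\rho'}$ in case (i) and $c_b(p_\rho)=p_{\rho'}$ in cases (ii)--(iv). If the contraction is undefined, $c_b(p_\rho)=0$.

Tensoring with $V^*$ and taking the principal component sends $P_{\tau_b^{\co}}$ to $2P_{\tau_b^{\xo}}+2P_{\tau_b^{\ox}}$. This map is the transpose of $2c_b$, so Theorem~\ref{T:Brundan} gives the factors and their multiplicities. The bound on $\rho$ follows from unitriangularity, since $\tau\preceq\sigma$ implies $\tau_b^{\xo}\prec\tau_b^{\ox}\preceq\sigma_b^{\ox}$. The socle and cosocle are given by adjunction and Lemma~\ref{L:translate}(b).
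\end{proof}

The automorphism $J$ of $V^*$ acts on $T_b(\sigma)$. A core-free simple supermodule has no odd automorphism. So if $S$ is a simple submodule of a $J$-stable subquotient, then $S+JS$ is direct and $J$-stable. Consequently,
\begin{equation}\label{E:J}
\text{\emph{every $J$-stable subquotient of $T_b(\sigma)$ is filtered by modules $L(\rho)^{\oplus2}$.}}
\end{equation}

\subsection{}
We call a word \emph{normal} if each segment begins with $\xo\xo\cdots\xo$ and contains no other cross. Each type $\kappa$ has one normal word. We write $S(\kappa)$ for the set of positions of its crosses. For fixed $r$, the map $\kappa\mapsto S(\kappa)$ is a bijection from the types with $|\kappa|=r$ to the subsets of $\{1,\dots,r-1\}$ with no two consecutive elements.

\begin{prop}\label{P:slide}
Core-free simple supermodules of the same type generate the same thick tensor ideal. In particular, they have the same support variety.
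\end{prop}

\begin{proof}
A word can be made normal by repeatedly moving an adjacent pair $\xo$ within its segment. So it suffices to compare $\lambda=\sigma_b^{\xo}$ and $\nu=\sigma_{b+1}^{\xo}$ when position $b$ of $\sigma$ is not a wall. Put $T=T_b(\sigma)$ and $T'=T_{b+1}(\sigma)$.

If $\rho$ has one of the arcs $(b,b+1)$ and $(b+1,b+2)$, then contraction at either $b$ or $b+1$ just deletes that arc. Hence $[T:L(\nu)]=2$, and $L(\nu)$ is the only factor of $T$ with the arc $(b+1,b+2)$. By Lemma~\ref{L:translate}(b), $T\otimes V$ has a nonzero component all of whose factors are $L(\sigma_{b+1}^{\co})$. By adjunction, $\Hom_G(T',T)$ and $\Hom_G(T,T')$ are nonzero.

We claim that $L(\lambda)$ and $L(\nu)$ are the only common factors of $T$ and $T'$. If $L(\rho)$ were another, no two of $b,b+1,b+2$ would be joined in $\rho$. Position $b$ of $\sigma$ comes from position $b+2$ of $\rho$ under one contraction, and from position $b$ under the other. These two positions cannot have the same partner, so both are free. Then $b+1$ is free too. By (iv) all three are walls of $\rho$, so $b$ is a wall of $\sigma$. This contradiction proves the claim.

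Let $X\subseteq T$ be the sum of the images of all homomorphisms $T'\to T$. It is nonzero and $J$-stable, so it contains $\soc T$. Since the cosocle of $T'$ is $L(\nu)^{\oplus 2}$, the module $X$ lies in $\rad T$ and has a factor $L(\nu)$. All four factors $L(\lambda)$ of $T$ lie in its socle and cosocle, so $H=\rad T/\soc T$ has none. The claim and \eqref{E:J} show that $X/\soc T\subseteq H$ is isomorphic to $L(\nu)^{\oplus2}$.

Dually, using the intersection of the kernels of all homomorphisms $T\to T'$, we find a quotient $L(\nu)^{\oplus2}$ of $H$. As $[H:L(\nu)]=2$, the submodule maps isomorphically onto the quotient. So $L(\nu)$ is a direct summand of $H$.

The thick tensor ideal generated by $L(\lambda)$ therefore contains, in turn, $L(\sigma_b^{\co})$, $T$, $H$, and $L(\nu)$. The argument is symmetric in $\lambda$ and $\nu$. The last assertion follows from Lemma~\ref{L:rank}(a).
\end{proof}

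\subsection{}
Next we remove entries of large absolute value. We first check that, for $\fq(2)$ and $a\geq1$,
\begin{equation}\label{E:q2}
\V((a,-a))=\{1+tw^2\mid t\in\C\}.
\end{equation}
By Theorem~\ref{T:Brundan}, $L=L((a,-a))$ is the sum of an even and an odd copy of the simple $GL_2$-module of highest weight $(a,-a)$. So $L^0$ has dimension $(1|1)$. By Lemma~\ref{L:rank}(b), a diagonal $x$ has $L_x\neq0$ exactly when it acts by zero on $L^0$. The element $\xi_1+\xi_2$ commutes with $GL_2$, and it acts nontrivially because $[\xi_1+\xi_2,\fg_\1]=\fg_\0$. So it is nonzero on $L^0$. A linear space of square-zero odd operators on $L^0$ has dimension at most one. Hence the diagonal $x$ acting by zero form a line. This line is $S_2$-stable and does not contain $\xi_1+\xi_2$, so it is $x_1+x_2=0$.

\begin{prop}\label{P:induce}
The following hold for all sufficiently large $a$.
\begin{enumerate}
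\item[(a)] Let $\lambda'$ be a dominant weight of $\fq(n-1)$, and let $\lambda$ be obtained by adding one entry, $a$ or $-a$. Then $\V(\lambda)=\V(\lambda')$.
\item[(b)] Let $\lambda'$ be a core-free weight of $\fq(n-2)$, and let $\lambda$ be obtained by adding both $a$ and $-a$. Then every element of $\V(\lambda)$ has the form $(1+tw^2)f$ with $f\in\V(\lambda')$. Conversely, such a product lies in $\V(\lambda)$ if $t\neq0$ and $f$ has $n-2$ distinct roots.
\end{enumerate}
\end{prop}

\begin{proof}
Take $d=1$ in case (a) and $d=2$ in case (b). For a weight $\mu'$ of $\fq(n-d)$, write $\mu'[a]$ for the dominant weight obtained by adding the new entries. Let $N_a$ be the simple $\sK$-supermodule of highest weight $(\pm a;\lambda')$ or $(a,-a;\lambda')$, respectively.

The $\sK_\0$-constituents of $N_a\otimes\Lambda(\fg_\1/\fp_\1)^*$ have highest weights within a bounded distance of $(\pm a,0,\dots,0)$ or $(a,-a,0,\dots,0)$. By Bott's theorem and \eqref{E:ss}, for large $a$ the complex $R\Ind_\sP^GN_a$ has cohomology in a single degree, independent of $a$. Call this cohomology $X_a$. We claim that $X_a\cong L(\lambda)$.

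Write $\ell_{\lambda'}$ as a finite combination of the $P_{\mu'}$. The operator in \eqref{E:euler} sends $P_{(\pm a)}P_{\mu'}$ or $P_{(a,-a)}P_{\mu'}$ to $\pm P_{\mu'[a]}$, with a sign independent of $\mu'$ and $a$. In case (a), $\mu'[a]$ and $\mu'$ have the same word, so Theorem~\ref{T:Brundan} gives $\ch X_a=\ch L(\lambda)$.

In case (b), suppose $y^{\mu'[a]}$ occurs in $p_\rho$. Arcs of $\rho$ have length less than $n$, and walls lie in positions at most $n$. So for large $a$, one arc of $\rho$ has an end at $a$ and all other arcs are far from it. That arc must be $(a,a+1)$ or $(a-1,a)$. Therefore
\[
P_{\mu'[a]}=\sum_{\rho'}d(\mu',\rho')\bigl(\ell_{\rho'[a]}+\ell_{\rho'[a-1]}\bigr).
\]
Since $P_{(a,-a)}=\ell_{(a,-a)}+\ell_{(a-1,1-a)}$, we get
\[
\ch X_a+\ch X_{a-1}=\ch L(\lambda'[a])+\ch L(\lambda'[a-1]),
\]
the sign being fixed by positivity. So $\ch X_a-\ch L(\lambda'[a])$ is independent of $a$ up to sign. On the other hand, Bott's theorem and the last display show that it involves only $G_\0$-characters whose highest weights have first entry at least $a-O(1)$. It is therefore zero, which proves the claim.

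Frobenius reciprocity now gives an isomorphism of $\cR$-modules, up to a shift of degree,
\begin{equation}\label{E:frob}
\Ext^\bullet_G(U,L(\lambda))\cong\Ext^\bullet_\sP(U,N_a)\qquad(U\in\F).
\end{equation}
Restriction $\cR\to\HH^\bullet(\sK,\C)$ corresponds to multiplication $\A_d\times\A_{n-d}\to\A_n$, which is a finite map. The module $N_a$ is a summand of $N'\boxtimes L(\lambda')$, where $N'$ is $L((\pm a))$ or $L((a,-a))$. So if $F\in\cR$ vanishes on the closed set $\V(N')\cdot\V(\lambda')$, then a power of $F$ annihilates $\Id_{N_a}$ in cohomology over $\sK$. By inflation it does so over $\sP$, since $\HH^\bullet(\sP,\C)=\HH^\bullet(\sK,\C)$. Taking $U=L(\lambda)$ in \eqref{E:frob} gives $\V(\lambda)\subseteq\V(N')\cdot\V(\lambda')$. In case (a) we have $\V(N')=\{1\}$, and in case (b) we have \eqref{E:q2}.

It remains to prove the reverse inclusions. In case (a), the eigenspace $h_1=a$ or $h_n=-a$ of $L(\lambda)$ is a direct summand over $Q(n-1)$, and is a sum of copies of $L(\lambda')$. Now apply Lemma~\ref{L:rank}(a). In case (b), take $U=\C$ in \eqref{E:frob}. By Section~\ref{SS:ind},
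\[
\HH^\bullet(G,L(\lambda))\cong\HH^\bullet(Q(2),N')\otimes\HH^\bullet(Q(n-2),L(\lambda')).
\]
Apply Lemma~\ref{L:rank}(d) to the three cohomology modules.
\end{proof}

\begin{corollary}\label{C:type}
The variety $\V(\lambda)$ depends only on the type of $\lambda$.
\end{corollary}

\begin{proof}
Move the last core symbol far to the right by Lemma~\ref{L:translate}(a), and delete it by Proposition~\ref{P:induce}(a). This changes neither the word nor the number of zeros. Repeat until the core is empty, and apply Proposition~\ref{P:slide}.
\end{proof}

\section{Support Varieties}\label{S:support}

\subsection{}\label{SS:euclid}
Let $f$ be a polynomial with $f(0)=1$. Write $f=r_0+r_1$, where $r_0$ collects the terms whose exponents have the parity of $\deg f$. Run the Euclidean algorithm on $(r_0,r_1)$. The remainders are alternately even and odd, and the quotients are odd. The last nonzero remainder $r_z$ divides $f$, so it is even. Since $r_{j-1}(0)=r_{j+1}(0)$, its constant term is $1$. Thus $f$ has a unique presentation \eqref{E:euclid}. It follows that the sets $\Sigma_\kappa$ with $|\kappa|=r$ partition the polynomials of degree $r$, and that $\Sigma_\kappa$ is an irreducible constructible set of dimension $k+z=r-k$.

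For $f\in\Sigma_\kappa$ put $D_j=\sum_{i\le j}(2k_i+1)$ for $0\le j\le z$, and put $D_{z+1}=\infty$. Expand
\[
g_f=r_1/r_0=c_1w^{-1}+c_3w^{-3}+\cdots .
\]
We call $(c_1,c_3,\dots,c_{2m-1})$ the \emph{$m$-jet} of $f$. Multiplying $f$ by an even polynomial does not change $g_f$.

Let $A_j/B_j$ be the $j$th convergent of the continued fraction $g_f=1/(q_1+1/(q_2+\cdots))$. The standard identities for convergents say that $A_j$ and $B_j$ are coprime, that $B_j$ is even or odd of degree $D_j$, and that
\begin{equation}\label{E:conv}
\deg(B_jg_f-A_j)=-D_{j+1}.
\end{equation}
The polynomial $f^{(j)}=A_j+B_j$ is given by \eqref{E:euclid} with quotients $q_1,\dots,q_j$ and last remainder $1$. By \eqref{E:conv},
\begin{equation}\label{E:samejet}
\text{$f$ and $f^{(j)}$ have the same $m$-jet whenever $D_j+D_{j+1}>2m$.}
\end{equation}

For $a\geq1$ let $\Delta_a(f)=\det(c_{i+j})$. Here $i$ runs over the positive integers $a,a-2,\dots$, and $j$ runs over the nonnegative integers $a-1,a-3,\dots$. This is a form of the $a$th Hurwitz determinant. It is a regular function on the polynomials of any fixed degree.

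\begin{lemma}\label{L:strata}
Let $\kappa$ be a type and let $r=|\kappa|$.
\begin{enumerate}
\item[(a)] For $f\in\Sigma_\kappa$, we have $\Delta_a(f)=0$ if and only if $D_j<a<D_{j+1}-1$ for some $0\le j\le z$.
\item[(b)] A polynomial $f\in\A_r$ of degree $r$ lies in $\overline{\Sigma_\kappa}$ if and only if $\Delta_a(f)=0$ for all $a\in S(\kappa)$.
\item[(c)] Suppose $\kappa'$ is obtained by lowering a positive entry of $\kappa$ by one, or by deleting $k_1$ when $z\ge1$ and $k_1=0$. Then $\Sigma_{\kappa'}\subseteq\overline{\Sigma_\kappa}$.
\item[(d)] Polynomials with distinct roots are dense in $\Sigma_\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Delta_a(f)=0$ exactly when there are polynomials $A$ and $B\neq0$ with $\deg(Bg_f-A)\le-a-2$, where $B$ involves only $w^{a-1},w^{a-3},\dots$. If $D_j<a<D_{j+1}-1$, then by \eqref{E:conv} we may take $B=B_j$ or $B=wB_j$, according to parity. Otherwise $a\in\{D_j-1,D_j\}$ for some $1\le j\le z$. If $A$ and $B$ existed, the polynomial
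\[
BA_j-AB_j=B_j(Bg_f-A)-B(B_jg_f-A_j)
\]
would have negative degree, and so would vanish. Then $B_j$ would divide $B$, although $\deg B<D_j$. This proves (a).

Let $Y$ be the locus defined by the $k$ equations in (b). Each component of $Y$ has dimension at least $r-k$. By (a), $Y$ is a union of sets $\Sigma_{\kappa'}$ and contains $\Sigma_\kappa$. On $\Sigma_{\kappa'}$, the $a\le r-1$ with $\Delta_a=0$ form intervals of sizes $2k'_j-1$, one for each $k_j'>0$. A subset of their union with no two consecutive elements has at most $k'=\sum k_j'$ elements, and equality holds only for $S(\kappa')$. So every other $\Sigma_{\kappa'}\subseteq Y$ has $k'>k$, and hence has dimension less than $r-k$. This proves (b).

For (c), let the leading coefficient of $q_j$ or of $r_z$ tend to zero. In the second case $q_1$ tends to $0$, and $f$ tends to $r_1+r_2$.

For (d), write $f=r_zf^{(z)}$. If $z\geq1$, adding $cw$ to $q_1$ replaces $f^{(z)}$ by $f^{(z)}+cwA_z$. Since $f^{(z)}$ and $wA_z$ are coprime, this has distinct roots for general $c$. Now choose $r_z$ general.
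\end{proof}

\subsection{}
We now show that a bound on the weights of $L(\lambda)$ makes its support variety independent of the lower coefficients of $f$.

\begin{prop}\label{P:top}
Let $\lambda$ be a core-free weight of $\fq(n)$ with $\lambda_1=m\ge1$. Let $f,f'\in\A_n$ have degree $n$, with $\deg(f-f')\le n-2m$. Then $f\in\V(\lambda)$ if and only if $f'\in\V(\lambda)$.
\end{prop}

\begin{proof}
Take $d=1$ in Section~\ref{SS:ind}. We first prove the Leray--Hirsch decomposition
\begin{equation}\label{E:LH}
\HH^\bullet(\sP,U)=\bigoplus_{q=0}^{n-1}x_1^q\,\HH^\bullet(G,U)\qquad(U\in\F).
\end{equation}
For $U=\C$ it holds because $\HH^\bullet(\sP,\C)=\C[x_1]\otimes\C[x_2,\dots,x_n]^{S_{n-1}}$. The bundle on $\mathbb P^{n-1}$ attached to $\Lambda^j(\fg_\1/\fp_\1)^*$ is $\Omega^j$. So by \eqref{E:ss}, $R^q\Ind_\sP^G\C$ is trivial of dimension at most one, and it vanishes for $q\geq n$. Compare Poincar\'e series in the spectral sequence
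\[
\HH^p(G,R^q\Ind_\sP^G\C)\Longrightarrow\HH^{p+q}(\sP,\C).
\]
We find that it degenerates, and that $R^q\Ind_\sP^G\C\ne0$ for $q<n$. The edge map $\HH^q(\sP,\C)\to R^q\Ind_\sP^G\C$ is then surjective. It kills multiples of positive degree elements of $\cR$, so it does not kill $x_1^q$. Thus the classes $x_1^q$ define an isomorphism $\bigoplus_{q<n}\C[-q]\to R\Ind_\sP^G\C$ in the derived category. Tensoring with $U$ and taking cohomology gives \eqref{E:LH}.

Now let $M=L(\lambda)$ and $U=\End_\C M$. Let $U_j$ be the $j$-eigenspace of $h_1$ on $U$. The weights of $M$ have entries in $[-m,m]$, so $U_j=0$ for $j>2m$. Consider the exact sequence of $\sP$-supermodules
\[
0\to U_{>0}\to U_{\geq0}\to U_0\to0 .
\]
The first term is filtered by $U_1,\dots,U_{2m}$, each inflated from $\sK$. For $j\neq0$ the class $x_1\Id_{U_j}\in\Ext^1_\sK(U_j,U_j)$ is the coboundary of $\xi_1/2j$. Hence $x_1$ annihilates $\HH^\bullet(\sP,U_j)$, and $x_1^{2m}$ annihilates $\HH^\bullet(\sP,U_{>0})$.

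Let $u\in U_0$ be the operator which equals $\xi_1$ on the kernel of $h_1$ and is zero on the other eigenspaces of $h_1$. It is odd, and it is $\sK$-invariant because $[\xi_1,\xi_1]=2h_1$. So $u\in\HH^0(\sP,U_0)$. By the previous paragraph, $x_1^{2m}u$ lifts to $\HH^{2m}(\sP,U_{\geq0})$. Map the lift to $\HH^{2m}(\sP,U)$, expand it by \eqref{E:LH}, and restrict to $\sK$. Since $\HH^\bullet(\sK,U_j)=0$ for $j\neq0$, we obtain
\[
x_1^{2m}u=\sum_{j=0}^{2m}x_1^{2m-j}\eta_j\quad\text{in }\HH^{2m}(\sK,U),\qquad\text{with }\eta_j\in\HH^j(G,U).
\]
We may take all classes homogeneous for parity. Then $\eta_0$ is an odd $G$-endomorphism of $M$, so $\eta_0=0$.

Restrict to $Q(1)^n$ and restrict operators to $M^0$. The $\eta_j$ are represented by $G_\0$-equivariant cocycles, so we may apply permutations. With $X=\sum x_i\xi_i$, this gives for every $i$ an identity
\begin{equation}\label{E:homotopy}
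x_i^{2m}\xi_i=\sum_{j=1}^{2m}x_i^{2m-j}\eta_j+[X,C_i]\quad\text{in }\C[x_1,\dots,x_n]\otimes\End_\C(M^0),
\end{equation}
where $C_i$ is even and the $\eta_j$ do not depend on $i$.

We may assume $f\ne f'$. The line through $f$ and $f'$ consists of polynomials of degree $n$. The map $x\mapsto f_x$ is finite on diagonal matrices, so there is a smooth connected curve with a map to $(\C^\times)^n$ whose image surjects onto this line. Along the curve the coefficients $e_n,\dots,e_{n-2m+1}$ of $f_x$ are constant. Hence so are $\prod x_i$ and $\sum x_i^{-j}$ for $1\le j<2m$. Differentiating in a local coordinate gives $\sum_i\dot x_ix_i^{-j}=0$ for $1\le j\le2m$. By \eqref{E:homotopy},
\[
\dot X=\Bigl[X,\sum_i\dot x_ix_i^{-2m}C_i\Bigr].
\]
A solution of such a Lax equation stays in one conjugacy class. So the homology of $X$ on $M^0$ has constant dimension along the curve. Lemma~\ref{L:rank} completes the proof.
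\end{proof}

Fix a word with $k\geq1$ crosses. Let $m$ be the position of its last cross, and let $z_0$ be the number of free positions to the left of $m$. Write $\lambda(z)$ for the core-free weight of $\fq(2k+z)$ with this word.

\begin{prop}\label{P:jets}
Let $z,z'\geq z_0$. Let $f$ and $f'$ have constant term $1$, degrees $n=2k+z$ and $n'=2k+z'$, and the same $m$-jet. Then $f\in\V(\lambda(z))$ if and only if $f'\in\V(\lambda(z'))$.
\end{prop}

\begin{proof}
Since $z\geq z_0$, the last segment of $\lambda(z+2)$ contains no arc. By Theorem~\ref{T:GS}(b), $L(\lambda(z+2))_{v^+}\cong L(\lambda(z))$. So Lemma~\ref{L:perturb}(a) gives, for $t\neq0$,
\begin{equation}\label{E:cancel}
f\in\V(\lambda(z))\iff(1-tw^2)f\in\V(\lambda(z+2)).
\end{equation}
We are therefore free to multiply $f$ and $f'$ by even polynomials with constant term $1$.

Let $F(u)$ be the multiple of $u^nf(1/u)$ with $F(0)=1$, and define $F'$ from $f'$ in the same way. With $u=1/w$ we have $F(u)/F(-u)=(1+g_f)/(1-g_f)$. The hypothesis on jets thus says that $F'/F$ is even modulo $u^{2m}$.

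Suppose first that $n\equiv n'\pmod2$. Choose even polynomials $E$ and $E'$, with constant term $1$, such that $FE\equiv F'E'\pmod{u^{2m}}$. By adding one term of high degree to each, we can arrange that $FE$ and $F'E'$ have the same degree and the same leading coefficient. Reversing these two polynomials gives even multiples of $f$ and $f'$ to which Proposition~\ref{P:top} applies. Together with \eqref{E:cancel}, this settles the first case.

Now suppose that $n\not\equiv n'\pmod 2$. By symmetry it suffices to assume $f\in\V(\lambda(z))$ and to prove $f'\in\V(\lambda(z'))$. By \eqref{E:cancel} we may assume $n'\geq2m$. For $\epsilon\neq0$, let $f_\epsilon$ be the reversal of $F'+\epsilon u^{n'+1}$, scaled to have constant term $1$. It has degree $n'+1$ and the same $m$-jet as $f$. By the first case it lies in the support variety of $M=L(\lambda(z'+1))$.

As $\epsilon\to0$, one root of $F'+\epsilon u^{n'+1}$ tends to infinity and the others tend to the roots of $F'$. So $f_\epsilon$ corresponds to a diagonal matrix $x'_\epsilon+s_\epsilon\xi$, where $\xi=\xi_{n'+1}$, $s_\epsilon\to\infty$, and $x'_\epsilon\to x'$ with $f_{x'}=f'$. By the perturbation lemma, its homology on $M^0$ is that of a differential $x'_\epsilon+O(1/s_\epsilon)$ on $\HH(M^0,\xi)$. This homology is nonzero, so the homology of the limit $x'$ is nonzero too. By Theorem~\ref{T:GS}(a), $\HH(M^0,\xi)=L(\lambda(z'))^0$. Hence $f'\in\V(\lambda(z'))$.
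\end{proof}

\subsection{}
The next proposition gives the equations of the support variety.

\begin{prop}\label{P:upper}
Let $\lambda$ be a core-free weight of $\fq(n)$, and let $f\in\V(\lambda)$ have degree $n$. If an arc of $\lambda$ covers $a$, then $\Delta_a(f)=0$.
\end{prop}

\begin{proof}
In this proof $z$ and $k_j$ refer to $\lambda$, while the numbers $D_i$ are those of $f$.

\emph{Step 1: the arc lies in the last segment.} Put $c=k_{z+1}$. We claim that $f$ has an even divisor of degree $2c$. By Proposition~\ref{P:slide} we may move a pair $\xo$ of the last segment far to the right. By Proposition~\ref{P:induce}(b), $f=(1+tw^2)f'$ with $f'\in\V(\lambda')$, where the last segment of $\lambda'$ has $c-1$ crosses. Since $\deg f=n$, we have $t\neq0$ and $\deg f'=n-2$. The claim follows by induction on $c$.

An even divisor of $f$ divides $r_0$ and $r_1$, so the last finite $D_i$ is at most $n-2c$. The last segment begins at position $n-2c+1$, so $a>n-2c$. Now apply Lemma~\ref{L:strata}(a).

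\emph{Step 2: the arc lies in segment $j\le z$, and no later segment contains a cross.} Put $c=k_j$, and let this segment occupy positions $D+1,\dots,n_0$, where $n_0=D+2c$. Then $D<a<n_0$. We show that $\Delta_a(f)=0$ for all $a$ in this range.

By Proposition~\ref{P:slide} we may assume that the segment consists of $c$ crosses followed by $c$ circles. In the notation of Proposition~\ref{P:jets}, we then have $m=D+c$ and $z_0=j-1$. The weight $\lambda(z_0)$ of $\fq(n_0)$ has $c$ crosses in its last segment. Let $i$ be least with $D_i+D_{i+1}>2m=D+n_0$. There are three cases.

If $D_i\le D$, then $D_{i+1}>n_0$, and Lemma~\ref{L:strata}(a) applies. If $D_i>n_0$, then $D_{i-1}<D$ by minimality of $i$, and the lemma applies again.

Suppose that $D<D_i\le n_0$. We build a polynomial $f'$ of degree $n_0$ from $f^{(i)}$. If $n_0-D_i$ is even, multiply by an even polynomial of that degree. If it is odd, append a quotient $q_{i+1}$ of that degree and keep the last remainder equal to $1$. By \eqref{E:samejet} and the inequality $D_i+n_0>2m$, the polynomials $f$, $f^{(i)}$, and $f'$ have the same $m$-jet. So $f'\in\V(\lambda(z_0))$ by Proposition~\ref{P:jets}. But the last remainder of $f'$ has degree less than $2c$, which contradicts the claim in Step 1. So this case does not occur.

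\emph{Step 3: the general case.} Fix $a$, and fix $f=f_x$ with $x$ diagonal and invertible and $\Delta_a(f)\neq0$. Suppose there is a core-free $\mu$ with an arc covering $a$ and with $L(\mu)_x\neq0$. Take $\mu$ minimal for $\preceq$.

If $\mu$ has no subword $\ox$ to the right of $a$, then its crosses to the right of $a$ occupy consecutive positions beginning at $a+1$. These lie in the same segment as the arc covering $a$. This contradicts Step 1 or Step 2. So $\mu=\sigma_b^{\ox}$ for some $b>a$.

The weight $\sigma$ has the same first $a$ letters as $\mu$, so it has an arc covering $a$. By rules (i)--(iv), so does every $\rho$ whose contraction at $b$ is $\sigma$. Lemma~\ref{L:T} and minimality give $L(\rho)_x=0$ for every factor of $T_b(\sigma)$ other than $L(\mu)$. The contraction of $\mu$ at $b$ is $\sigma$, and $L(\mu)$ occurs twice. So in the filtration \eqref{E:J} exactly one layer has nonzero homology, and hence $T_b(\sigma)_x\neq0$. But $T_b(\sigma)$ is a summand of a tensor product with $V^*$, and $x$ is invertible. This contradicts Lemma~\ref{L:rank}(c).
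\end{proof}

\subsection{}
We are ready to prove the main theorem.

\begin{theorem}\label{T:main}
Let $\lambda$ be a dominant integral weight of $\fq(n)$ of type $\kappa$. Then
\[
\V_{(\fg,\fg_\0)}(L(\lambda))=\overline{\Sigma_\kappa}.
\]
This variety is irreducible of dimension $k+z$, where $z$ is the number of zero entries of $\lambda$, and $k$ is the number of $a>0$ such that both $a$ and $-a$ are entries.
\end{theorem}

\begin{proof}
We use induction on $|\kappa|$. By Corollary~\ref{C:type} we may assume that $\lambda$ is core-free, so that $n=|\kappa|$, and we may use any word of type $\kappa$. If $k=0$, then $L(\lambda)$ is trivial and both sides are $\A_n$. So assume $k>0$.

Let $f\in\V(\lambda)$. If $\deg f=n$, use the normal word, in which every $a\in S(\kappa)$ is covered by an arc. Proposition~\ref{P:upper} and Lemma~\ref{L:strata}(b) give $f\in\overline{\Sigma_\kappa}$. If $\deg f<n$, then $f\in\V(L(\lambda)\otimes V)$ by Lemma~\ref{L:rank}(c). So $f$ lies in the support variety of a composition factor of $L(\lambda)\otimes V$. By Lemma~\ref{L:translate}(b), this factor has one of the types $\kappa'$ in Lemma~\ref{L:strata}(c). By induction $f\in\overline{\Sigma_{\kappa'}}\subseteq\overline{\Sigma_\kappa}$.

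For the reverse inclusion, suppose first that $k_{z+1}>0$. Let $\kappa'$ be obtained by lowering this entry by one. By induction and Proposition~\ref{P:induce}(b), $\V(\lambda)$ contains $(1+tw^2)f'$ whenever $t\neq0$ and $f'\in\Sigma_{\kappa'}$ has distinct roots. By Lemma~\ref{L:strata}(d), these products are dense in $\Sigma_\kappa$.

Otherwise let $j\le z$ be greatest with $c=k_j>0$. Choose a word whose $j$th segment consists of $c$ crosses followed by $c$ circles. Let $f\in\Sigma_\kappa$. In Proposition~\ref{P:jets} we then have $z_0=j-1$ and $m=D_{j-1}+c$, and $D_{j-1}+D_j=2m+1$. Let $f'$ be the product of $f^{(j-1)}$ with an even polynomial of degree $2c$ and constant term $1$. By \eqref{E:samejet}, $f'$ has the same $m$-jet as $f$. Moreover $f'\in\Sigma_{\kappa'}$, where $\kappa'=(k_1,\dots,k_{j-1};c)$ is the type of $\lambda(z_0)$. By induction $f'\in\V(\lambda(z_0))$, and Proposition~\ref{P:jets} gives $f\in\V(\lambda)$.
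\end{proof}

The following replaces, in the principal block, the statement that simple supermodules of equal atypicality generate the same ideal.

\begin{corollary}\label{C:ideals}
Two core-free simple $Q(n)$-supermodules generate the same thick tensor ideal if and only if they have the same type. The number of ideals which arise is the Fibonacci number $F_{n+1}$, where $F_1=F_2=1$.
\end{corollary}

\begin{proof}
One direction is Proposition~\ref{P:slide}. The sets $\Sigma_\kappa$ are disjoint and constructible, so their closures are distinct. Thus Theorem~\ref{T:main} and Lemma~\ref{L:rank}(a) give the other direction. The count is that of the sets $S(\kappa)$.
\end{proof}

Finally, let $x\in\fg_\1$ be any element with semisimple square. It is conjugate to the direct sum of a diagonal matrix and $s$ nilpotent Jordan blocks of size two. Its rank in the sense of \cite{GS} is $s+\frac12\deg f_x$.

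\begin{corollary}\label{C:DS}
Let $\lambda$ be a dominant integral weight of type $\kappa$, and let $x$ and $s$ be as above. Then $L(\lambda)_x\neq0$ if and only if $Ef_x\in\overline{\Sigma_\kappa}$ for every even polynomial $E\in\A_{2s}$. In particular, $L(\lambda)_x\neq0$ for some $x$ of rank $\atyp(\lambda)$.
\end{corollary}

\begin{proof}
The case $s=0$ is Theorem~\ref{T:main} together with Lemma~\ref{L:rank}(a). Taking $x$ diagonal with $f_x\in\Sigma_\kappa$ gives the last assertion.

For $s>0$ we use induction on $s$. Write $x=x'+v^+=x(0)$ as in Lemma~\ref{L:perturb}. If the stated condition holds, then $L(\lambda)_{x(t)}\neq0$ for all $t\neq0$ by induction. So $L(\lambda)_x\neq0$ by Lemma~\ref{L:perturb}(b).

Conversely, suppose $L(\lambda)_x\neq0$. By Lemma~\ref{L:perturb}(a), some composition factor $L(\nu)$ of $L(\lambda)_{v^+}$ has $L(\nu)_{x'}\neq0$. Let $\kappa'$ be the type of $\nu$. By induction it suffices to show that $(1-tw^2)\Sigma_{\kappa'}\subseteq\overline{\Sigma_\kappa}$ for $t\neq0$. By Theorem~\ref{T:GS}(b), the left side lies either in $\Sigma_\kappa$ or in $\Sigma_{\kappa''}$, where
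\[
\kappa''=(k_1,\dots,k_{z-2};\,k_{z-1}+k_z+k_{z+1}+1).
\]
We have $|\kappa''|=|\kappa|$. By Lemma~\ref{L:strata}(a), every $\Delta_a$ with $a\in S(\kappa)$ vanishes on $\Sigma_{\kappa''}$. So $\Sigma_{\kappa''}\subseteq\overline{\Sigma_\kappa}$ by Lemma~\ref{L:strata}(b).
\end{proof}

\begin{thebibliography}{GGNW}
\bibitem[BKN1]{BKN1} B. Boe, J. Kujawa, and D. Nakano, \emph{Cohomology and support varieties for Lie superalgebras}, Trans. Amer. Math. Soc. \textbf{362} (2010), 6551--6590.
\bibitem[BKN2]{BKN2} B. Boe, J. Kujawa, and D. Nakano, \emph{Cohomology and support varieties for Lie superalgebras II}, Proc. Lond. Math. Soc. \textbf{98} (2009), 19--44.
\bibitem[Br1]{Br1} J. Brundan, \emph{Kazhdan--Lusztig polynomials and character formulae for the Lie superalgebra $\fq(n)$}, Adv. Math. \textbf{182} (2004), 28--77.
\bibitem[Br2]{Br2} J. Brundan, \emph{Modular representations of the supergroup $Q(n)$, II}, Pacific J. Math. \textbf{224} (2006), 65--90.
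\bibitem[DK]{DK} C. Drupieski and J. Kujawa, \emph{A survey of support theories for Lie superalgebras and finite supergroup schemes}, arXiv:2208.01496.
\bibitem[DS]{DS} M. Duflo and V. Serganova, \emph{On associated variety for Lie superalgebras}, arXiv:math/0507198.
\bibitem[Ga]{Ga} F. R. Gantmacher, \emph{The theory of matrices}, vol. 2, Chelsea, 1959.
\bibitem[GKP]{GKP} N. Geer, J. Kujawa, and B. Patureau-Mirand, \emph{Generalized trace and modified dimension functions on ribbon categories}, Selecta Math. \textbf{17} (2011), 453--504.
\bibitem[GHSS]{GHSS} M. Gorelik, C. Hoyt, V. Serganova, and A. Sherman, \emph{The Duflo--Serganova functor, vingt ans apr\`es}, arXiv:2203.00529.
\bibitem[GS]{GS} M. Gorelik and A. Sherman, \emph{On the Duflo--Serganova functor for the queer Lie superalgebra}, arXiv:2204.05048.
\bibitem[GGNW]{GGNW} D. Grantcharov, N. Grantcharov, D. Nakano, and J. Wu, \emph{On BBW parabolics for simple classical Lie superalgebras}, Adv. Math. \textbf{381} (2021).
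\bibitem[HW]{HW} T. Heidersdorf and R. Weissauer, \emph{Cohomological tensor functors on representations of the general linear supergroup}, arXiv:1406.0321.
\bibitem[Ku]{Ku} J. Kujawa, \emph{The generalized Kac--Wakimoto conjecture and support varieties for the Lie superalgebra $\mathfrak{osp}(m|2n)$}, arXiv:1112.3384.
\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem[Pe]{Pe} I. Penkov, \emph{Generic representations of classical Lie superalgebras and their localization}, Monatsh. Math. \textbf{118} (1994), 267--313.
\bibitem[Se]{Se} V. Serganova, \emph{On the superdimension of an irreducible representation of a basic classical Lie superalgebra}, Supersymmetry in Mathematics and Physics, Springer, 2011, 253--273.
\end{thebibliography}
\end{document}
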